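\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\KL}{D_{\rm KL}}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bW}{\mathbf W}
\newcommand{\bx}{\mathbf x}
\newcommand{\hF}{\widehat{\mathbf F}}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bSig}{\boldsymbol\Sigma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cx}{\preceq_{\rm cx}}

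\title{Exponential weights under dependent sub-Gaussian noise:\\ critical temperatures and an optimal perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expected prediction error of the exponentially weighted aggregate in multivariate regression with fixed design. Our main result is that, once Gaussian noise is added to the labels, the aggregate satisfies a sharp oracle inequality for every prior and every sub-Gaussian noise. No independence, symmetry or boundedness is needed, and sub-Gaussian tails are necessary. For noise with independent sub-Gaussian entries, and for dependent noise dominated by a Gaussian in the convex order, we find the smallest temperature that any independent perturbation can achieve. It equals $(6+4\sqrt2)\sigma^2/n$. For the unperturbed aggregate, we show that the inequality fails for discrete noise and unbounded priors, and we characterize the iid noise distributions for which it holds. For bounded priors and bounded, conditionally centered noise, we determine the critical temperature within a factor $3/2$.
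\end{abstract}

\section{Introduction}

The aim of this paper is to find out for which noise distributions, and at which temperatures, the exponentially weighted aggregate (EWA) satisfies a sharp oracle inequality. We work in the setting of \citet{Dal18}: regression with fixed design and $n$ labels of dimension $K$. The inequality in question has leading constant one and a remainder proportional to the temperature $\tau$, so one wants $\tau$ to be as small as possible.

Known results are of two kinds. In the first, the noise is built from independent variables with a sufficiently regular distribution \citep{LB06,DT08}. In the second, the aggregated elements lie in a set of finite diameter $L$, and $\tau$ grows linearly with $L$. \citet[Theorem 1]{Dal18} proved a result of the second kind for noise that is bounded and symmetric but may be dependent. \citet{Dal23} then treated independent asymmetric noise. The former paper suggests that the finiteness of $L$ is an artifact of the proof, and leaves open the case of discrete noise with $L=\infty$. It also shows that, for iid bounded noise, the difficulty can be avoided by adding uniform noise to the labels.

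We begin with the EWA itself. Theorem~\ref{th:1} replaces symmetry by conditional centering and lowers the temperature, which now grows like $L/\log L$. This growth is necessary (Proposition~\ref{prop:1}), so the diameter cannot be removed. Theorem~\ref{th:2} gives a necessary and sufficient condition for iid noise when $L=\infty$. It answers the question about discrete noise in the negative.

Our main result, Theorem~\ref{th:3}, shows that a Gaussian perturbation of the labels removes all these obstructions. The perturbed estimator satisfies the sharp inequality for every prior and every sub-Gaussian noise matrix, whatever the dependence between its entries. The temperature is an explicit multiple of $\sigma^2/n$ and involves neither $K$ nor $L$. Theorem~\ref{th:4} shows that sub-Gaussian tails are necessary. It also shows that, on two large classes of noise, neither another perturbation nor a smaller temperature can do better. On the full sub-Gaussian class our temperature is optimal within a factor $8$. We end with an application to low-rank matrix estimation.

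\paragraph{Notation}
We write $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius inner product and $|\cdot|$ for the corresponding norm. The spectral norm of $\bA$ is $\|\bA\|$ and its $i$th column is $\bA_i$. The vector $\mathbf 1_K\in\RR^K$ has all entries equal to one, and $\bZ$ is a $K\times n$ matrix with iid $\mathcal N(0,1)$ entries. We write $\bX\cx\bX'$ if $\E\varphi(\bX)\le\E\varphi(\bX')$ for all convex real-valued $\varphi$. Theorem numbers of \citet{Dal18} refer to its arXiv version of June 2018.

\section{The model and the estimators}

\subsection{Multivariate regression}

We observe the $K\times n$ matrix $\bY=\bF^*+\bxi$, where $\bF^*$ is deterministic and $\E\bxi=0$. The loss is $\ell_n(\bF,\bF^*)=|\bF-\bF^*|^2/n$. A prior $\pi_0$ is any probability measure on $\RR^{K\times n}$, and $\mathcal F$ denotes its support. The next assumption is needed only in Section~\ref{sec:finite}.

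\medskip\noindent\textbf{Assumption C$(B,L)$.}
\textit{The numbers $B,L$ are positive and finite and, for every $i$, we have $|\bxi_i|^2\le KB^2$ almost surely and $|\bF_i-\bF_i'|^2\le KL^2$ for all $\bF,\bF'\in\mathcal F$.}

\subsection{Exponential weights, with and without perturbation}

Let $\bzeta$ be a random matrix independent of $\bxi$, generated by the statistician. For $\tau>0$, set
\[
\pi_n(d\bF)\propto\exp\Big\{-\frac{\ell_n(\bF,\bY+\bzeta)}{2\tau}\Big\}\pi_0(d\bF),
\qquad \hF=\int\bF\,\pi_n(d\bF).
\]
For $\bzeta=0$ this is the EWA. In general, following \citet{Dal18}, we call it the noisy EWA (nEWA). Define
\[
\cR_\tau=\inf_p\Big\{\int\ell_n(\bF,\bF^*)\,p(d\bF)+2\tau\KL(p\,\|\,\pi_0)\Big\},
\qquad \cV=\E\int\ell_n(\bF,\hF)\,\pi_n(d\bF),
\]
where $p$ ranges over all probability measures and $\E$ is taken over $(\bxi,\bzeta)$. The object of our study is the inequality
\begin{equation}\tag{OI}\label{OI}
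\E\,\ell_n(\hF,\bF^*)\le\cR_\tau .
\end{equation}
We say that it holds \emph{universally} if it holds for all $\bF^*$ and all $\pi_0$.

\section{PAC-Bayes risk bounds and their converses}

\subsection{The EWA with finite $L$}\label{sec:finite}

\begin{theorem}\label{th:1}
Suppose that C$(B,L)$ holds and that $\E[\bxi_i\,|\,\bxi_j,\ j\ne i]=0$ for every $i$. Then the EWA satisfies
\[
\E\,\ell_n(\hF,\bF^*)\le\cR_\tau-\Big(1-\frac{2B}{L}\sinh\frac{KBL}{n\tau}\Big)\cV .
\]
In particular, \eqref{OI} holds as soon as
\[
n\tau\ge T_0:=\frac{KBL}{\arsinh(L/2B)} .
\]
\end{theorem}

Theorem 1 of \citet{Dal18} assumes that the law of $\bxi$ is invariant under sign changes of the columns, which implies our centering condition. It requires $n\tau\ge KB(2L\vee3B)$. Since $\arsinh x\ge 2x/(2+x)$, we have $T_0\le K(2B^2+BL/2)$, so our threshold is always lower. The next result shows that little room is left.

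\begin{prop}\label{prop:1}
Fix $K,B,L$ and $T>0$, and consider the EWA with $\tau=T/n$.
\begin{itemize}
\item[(a)] Let $\bxi_i=B\epsilon_i\mathbf 1_K$ with iid uniform signs $\epsilon_i$. If \eqref{OI} holds for all $n$, all $\bF^*$ and all priors satisfying C$(B,L)$, then
\[
T\ge T_1:=K\max\Big\{2B^2,\ \frac{BL}{\arsinh(L/B)}\Big\}.
\]
The ratio $T_0/T_1$ is at most $3/2$, and tends to $1$ when $L/B\to0$ or $L/B\to\infty$.
\item[(b)] Whatever the value of $T$, there are $n$, $\bF^*$, a prior and a martingale difference sequence $(\bxi_i)$ such that C$(B,L)$ holds and \eqref{OI} fails.
\end{itemize}
\end{prop}

Thus one cannot take $L=\infty$ in Theorem~\ref{th:1}, nor condition on the past observations only.

\subsection{The EWA with infinite $L$}

\begin{theorem}\label{th:2}
Let the entries of $\bxi$ be iid with a centered law $P$ of finite positive variance, and set $m(x)=\int_{(x,\infty)}y\,P(dy)$. Fix $K$ and $T>0$. The EWA with $\tau=T/n$ satisfies \eqref{OI} universally for every $n$ if and only if, as measures,
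\begin{equation}\label{eq:kernel}
m(x)\,dx\le \frac T2\,P(dx).
\end{equation}
\end{theorem}

The sufficiency of \eqref{eq:kernel} is due to \citet{DT08}; see also Appendix~\ref{app:B}. The new part is its necessity. Since $m>0$ near the origin, no discrete law satisfies \eqref{eq:kernel} for any $T$. For $P=\mathcal N(0,\sigma^2)$ the condition reads $T\ge2\sigma^2$. Hence the classical threshold $2n\tau\ge4\sigma^2$ of \citet{LB06} is exact.

\subsection{The noisy EWA under sub-Gaussian noise}

We call $\bxi$ \emph{$\sigma$-sub-Gaussian} if $\E e^{\langle\bA,\bxi\rangle}\le e^{\sigma^2|\bA|^2/2}$ for all $\bA\in\RR^{K\times n}$. Each of the following conditions implies this property.
\begin{itemize}
\item[S1.] $\bxi\cx\sigma\bZ$.
\item[S2.] Conditionally on all the other entries, each entry of $\bxi$ is $\sigma$-sub-Gaussian.
\end{itemize}

\begin{theorem}\label{th:3}
Let $\bxi$ be $\sigma$-sub-Gaussian and put $s^2=8\sigma^2$. If S1 or S2 holds, one may put $s^2=\sigma^2$ instead. Let $\bzeta$ have iid $\mathcal N(0,v)$ entries with $v>s^2$, and set
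\[
\kappa=v\,\frac{v+s^2}{v-s^2}.
\]
Then, for all $\bF^*$, $\pi_0$ and $\tau>0$, the nEWA satisfies
\[
\E\,\ell_n(\hF,\bF^*)\le\cR_\tau-\Big(1-\frac{2\kappa}{n\tau}\Big)\cV .
\]
In particular, \eqref{OI} holds universally for
\begin{equation}\label{eq:tuning}
v=(1+\sqrt2)\,s^2,\qquad \tau\ge(6+4\sqrt2)\,s^2/n .
\end{equation}
\end{theorem}

The procedure needs only an upper bound on $\sigma$. It needs no knowledge of the dependence structure. Here are some examples.
\begin{itemize}
\item Independent $\sigma$-sub-Gaussian entries, with possibly different laws, satisfy S2.
\item The noise of \citet[Theorem 1]{Dal18} satisfies S1 with $\sigma^2=\frac\pi2KB^2$. Indeed, it has the law of $[\epsilon_i\bxi_i]_i$ with independent signs $\epsilon_i$. We have $\epsilon_i\cx\sqrt{\pi/2}\,g_i$ for standard Gaussian $g_i$, and given $\bxi$ the matrix $[g_i\bxi_i]_i$ is Gaussian with covariance at most $KB^2$ times the identity.
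\item The same argument gives S1 with $\sigma^2=\frac\pi2\|\bSig\|\bar B^2$ for the noise $\bSig^{1/2}\bar\bxi$ of \citet[Theorem 2]{Dal18}, where $\bar B$ bounds the entries of $\bar\bxi$.
\item Martingale differences with $|\bxi_i|^2\le KB^2$ are $\sqrt KB$-sub-Gaussian by Hoeffding's lemma. For them the EWA fails even with finite $L$, by Proposition~\ref{prop:1}(b).
\end{itemize}

The following converse holds for each fixed $K$ and $n$.

\begin{theorem}\label{th:4}
Fix $K$, $n$, $\tau$ and an arbitrary law for the perturbation $\bzeta$.
\begin{itemize}
\item[(a)] Suppose that the nEWA satisfies \eqref{OI} universally for every noise with iid entries that satisfies both S1 and S2. Then $\tau\ge(6+4\sqrt2)\sigma^2/n$. If, moreover, $\bzeta$ has iid $\mathcal N(0,v)$ entries, then $v>\sigma^2$ and $n\tau\ge2v(v+\sigma^2)/(v-\sigma^2)$.
\item[(b)] Suppose that $\bzeta$ and $-\bzeta$ have the same law, and that the nEWA satisfies \eqref{OI} universally for a given noise $\bxi$. Then $\PP(\langle\bA,\bxi\rangle>t)\le2e^{-t^2/(n\tau)}$ for all $t\ge0$ and $|\bA|=1$.
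\end{itemize}
\end{theorem}

Under S1 or S2, Theorem~\ref{th:3} therefore gives the exact critical temperature for every $v$, and \eqref{eq:tuning} is optimal among all independent perturbations. The failure at lower temperatures is not marginal: the proof shows that the excess risk over the better of two equally weighted candidates is unbounded. It also shows that a bounded perturbation fails on this class at every temperature. On smaller classes one may do better. For iid noise bounded by $B$, the uniform perturbation of \citet{Dal18} works with $\tau=4B^2/n$.

\subsection{Monte Carlo and derandomized versions}

The average of $N$ conditionally independent draws from $\pi_n$ has risk $\E\ell_n(\hF,\bF^*)+\cV/N$. In Theorem~\ref{th:3}, it therefore satisfies \eqref{OI} when $N\ge2$ and $n\tau\ge2\kappa N/(N-1)$. By Jensen's inequality, our risk bounds also hold for the non-randomized estimator $\E[\hF\,|\,\bY]$, and for averages of $\hF$ over several draws of $\bzeta$.

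\subsection{Relation to previous work}

Inequalities of the form \eqref{OI} go back to \citet{LB06} and \citet{DT08}. The most general result on the EWA that we know of is that of \citet{Dal23}. It couples a dilation of the noise with the noise plus a centered increment whose entries are conditionally independent. For independent entries lying in intervals of length $R$, and a prior of sup-norm diameter $L$, it requires $n\tau\ge R^2+RL/3$. The proof of Theorem~\ref{th:1} lowers this to
\begin{equation}\label{eq:interval}
n\tau\ge\frac{RL}{2\arsinh(L/2R)},
\end{equation}
which is at most $R^2+RL/4$. On the other hand, that paper covers Laplace noise with finite $L$, which we do not. The idea of perturbing the labels is from \citet{Dal18}. Our argument under S1 can be viewed as a convex-order substitute for the couplings used in these two papers.

For sub-Gaussian noise, sharp inequalities are known for $Q$-aggregation \citep{DRZ12}, even in deviation. That estimator solves an optimization problem over the weights and is not a posterior mean. For exponential weights under dependent sub-Gaussian noise, \citet{MLP} obtain either a leading constant larger than one or an extra term involving the size of the candidates. They ask whether the threshold $4\sigma^2$ is a real barrier. Theorem~\ref{th:2} shows that it is for \eqref{OI}. The random design problem is of a different nature; see \citet{LM13} for low temperatures and \citet{HRW26} for high ones. Our two-point priors are variants of the classical examples showing that selectors are suboptimal \citep{JRT08}.

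Finally, \citet{vH25}, building on \citet{Tal87} and \citet{Liu25}, proved that sub-Gaussian vectors satisfy S1 after multiplying $\sigma$ by a universal constant. \citet{ST26} give a short proof. These two notes leave the constant unspecified, but its value is needed to tune the nEWA. Lemma~\ref{lem:compare} supplies the value $2\sqrt2$. Its proof uses Liu's information-theoretic viewpoint and an area identity of the kind used by \citet{PZ26} and \citet{Zad26}.

\section{The nEWA with a low-rankness favoring prior}

Consider the spectral scaled Student prior $\pi_0(d\bF)\propto\det(\lambda^2\mathbf I_K+\bF\bF^\top)^{-(n+K+2)/2}d\bF$, whose support is unbounded. Lemmas 1 and 2 of \citet{Dal18} state that it is centered with $\int|\bF|^2d\pi_0=nK\lambda^2$, and that its translate $\bar p$ by a matrix $\bar\bF$ satisfies
\[
\KL(\bar p\,\|\,\pi_0)\le2\rank(\bar\bF)(n+K+2)\log(1+\|\bar\bF\|/\lambda).
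\]
Taking $p=\bar p$ in $\cR_\tau$ gives the following.

\begin{cor}
Let $\bxi$ be $\sigma$-sub-Gaussian, and tune the nEWA as in \eqref{eq:tuning}. Then
\[
\E\,\ell_n(\hF,\bF^*)\le\inf_{\bar\bF}\Big\{\ell_n(\bar\bF,\bF^*)+4\tau\rank(\bar\bF)(n+K+2)\log\Big(1+\frac{\|\bar\bF\|}{\lambda}\Big)\Big\}+K\lambda^2 .
\]
\end{cor}

With the smallest allowed $\tau$ and $\lambda^2=\sigma^2(n+K)/(nK)$, the remainder for rank $r\ge1$ is of order $\sigma^2r(n+K)/n$, up to the logarithm. Theorem 5 of \citet{Dal18} obtains this rate for iid bounded entries only.

\section{Conclusion}

The EWA needs either regular noise or a bounded prior in order to satisfy \eqref{OI}. After a Gaussian perturbation, sub-Gaussian tails are both necessary and sufficient. Two numerical gaps remain. The first is the factor of at most $3/2$ in Proposition~\ref{prop:1}. The second concerns sub-Gaussian noise that satisfies neither S1 nor S2: over the whole class, we only know that the critical value of $n\tau/\sigma^2$ lies between $6+4\sqrt2$ and $8(6+4\sqrt2)$.

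\section{Proofs of the main results}

Three technical lemmas are proved in Appendix~\ref{app:A}. Throughout, $T=n\tau$ and $\bX=\bxi+\bzeta$. Translating the prior, we may assume that $\bF^*=0$. Let
\[
\psi(\bx)=T\log\int e^{(\langle\bx,\bF\rangle-|\bF|^2/2)/T}\pi_0(d\bF),
\]
and let $\pi^{\bx}$ be the probability measure proportional to the integrand times $\pi_0$. The function $\psi$ is smooth and convex. The mean of $\pi^\bx$ is $\nabla\psi(\bx)$, and its total variance is $T\Delta\psi(\bx)$. Hence $\hF=\nabla\psi(\bX)$ and $n\cV=T\,\E\Delta\psi(\bX)$. The following reduction is standard.

\begin{lem}\label{lem:basic}
We have $|\psi(\bx)|+|\nabla\psi(\bx)|^2+\Delta\psi(\bx)=O(1+|\bx|^2)$. If $\bX$ is centered, square integrable and satisfies
\begin{equation}\label{eq:stein}
\E\langle\bX,\nabla\psi(\bX)\rangle\le\kappa\,\E\Delta\psi(\bX),
\end{equation}
then $\E\ell_n(\hF,\bF^*)\le\cR_\tau-(1-2\kappa/T)\cV$.
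\end{lem}

\begin{proof}
By the Donsker--Varadhan formula, for every $p$,
\[
|\nabla\psi(\bx)-\bx|^2+T\Delta\psi(\bx)=\int|\bF-\bx|^2d\pi^\bx\le\int|\bF-\bx|^2dp+2T\KL(p\,\|\,\pi_0).
\]
Taking for $p$ the prior conditioned on a ball of positive mass gives the growth bounds. For any $p$ with a finite second moment, put $\bx=\bX$, expand the squares and take expectations. This yields
\[
\E|\hF|^2\le\int|\bF|^2dp+2T\KL(p\,\|\,\pi_0)+2\E\langle\bX,\nabla\psi(\bX)\rangle-T\,\E\Delta\psi(\bX).
\]
It remains to apply \eqref{eq:stein} and divide by $n$.
\end{proof}

We record two more facts. First, let $S$ be a centered real variable and $m_S(x)=\E[S\mathbf 1(S>x)]$. For any nondecreasing $C^1$ function $h$ of linear growth, Tonelli's theorem gives
\begin{equation}\label{eq:ibp}
\E[Sh(S)]=\int m_S(x)h'(x)\,dx.
\end{equation}
Second, let $\psi_1$ be the function $\psi$ in dimension one for the uniform prior $\pi_1$ on $\{t-D,t+D\}$. For any real variable $S$, writing $U=D(S-t)/T$, we have
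\begin{equation}\label{eq:two}
\begin{aligned}
\psi_1(S)&=tS-(t^2+D^2)/2+T\log\cosh U,\\
\psi_1'(S)^2&=t^2+D^2+2tD\tanh U-D^2\sech^2U.
\end{aligned}
\end{equation}
Since $\tanh$ is a primitive of $\sech^2$, dominated convergence gives, for $a<b$,
\begin{equation}\label{eq:limit}
\limsup_{D\to\infty}\int_a^b\frac D2\,\E\sech^2U\,dt\le T\,\PP(a\le S\le b).
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{th:1}]
We use the following lemma, one column at a time.

\begin{lem}\label{lem:block}
Let $\mu$ be a probability measure on $\RR^k$ whose support has diameter at most $l$. Denote by $e(x)$ and $w(x)$ the mean and the total variance of $\mu^x(dg)\propto e^{\langle x,g\rangle/T}\mu(dg)$. Let $\eta$ be a centered random vector whose support has diameter at most $R$, with $|\eta|^2+\E|\eta|^2\le\Gamma$ almost surely. Then
\[
\E\langle\eta,e(\eta)\rangle\le\frac{\Gamma}{Rl}\sinh\Big(\frac{Rl}{2T}\Big)\E w(\eta).
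\]
\end{lem}

Condition on $(\bxi_j)_{j\ne i}$. The law of $\bF_i$ under $\pi_n$ is then $\mu^{\bxi_i}$, for a measure $\mu$ that depends only on the conditioning. Apply the lemma with $l=\sqrt KL$, $R=2\sqrt KB$ and $\Gamma=2KB^2$. Taking expectations and summing over $i$ gives \eqref{eq:stein} with $\kappa=T(B/L)\sinh(KBL/T)$. Lemma~\ref{lem:basic} concludes the proof.
\end{proof}

To obtain \eqref{eq:interval}, apply Lemma~\ref{lem:block} to each entry instead. One may take $\Gamma=R^2$, because a centered variable with values in $[-a,b]$ has variance at most $ab$.

\begin{proof}[\bf Proof of Theorem~\ref{th:2}]
If \eqref{eq:kernel} holds, apply \eqref{eq:ibp} to each entry of $\bxi$ given the others. This gives \eqref{eq:stein} with $\kappa=T/2$, hence \eqref{OI}.

For the converse, we use priors under which all rows but the first vanish. So we may assume that $K=1$. Let $S\sim P$, and fix $t\in\RR$ and $D>0$. Choose $c\ge0$ with $c^2>-2\E\psi_1(S)$, and consider
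\[
\pi_0=\tfrac12\,\pi_1^{\otimes n}+\tfrac12\,\delta_{(c,\ldots,c)} .
\]
The posterior odds of the second component against the first are
\[
\exp\Big\{\frac1T\sum_{i=1}^n\big(c\xi_i-c^2/2-\psi_1(\xi_i)\big)\Big\}.
\]
They tend to zero almost surely by the law of large numbers. The posterior mean within the first component is $(\psi_1'(\xi_i))_i$, and all entries involved are bounded. Hence $\E\ell_n(\hF,0)\to\E\psi_1'(S)^2$.

On the other hand, choosing $p=\delta_{(c,\ldots,c)}$ shows that $\cR_\tau\le c^2+2T(\log2)/n$. So \eqref{OI} implies $\E\psi_1'(S)^2\le c^2$, and therefore $\E\psi_1'(S)^2\le\max\{0,-2\E\psi_1(S)\}$. The left side is positive, because $\psi_1'$ is strictly increasing and $S$ is not constant. Thus $\E\psi_1'(S)^2\le-2\E\psi_1(S)$. By \eqref{eq:two}, this reads
\begin{equation}\label{eq:product}
2T\,\E\log\cosh U+2tD\,\E\tanh U\le D^2\,\E\sech^2U .
\end{equation}

Divide by $2D$ and let $D\to\infty$. For almost every $t$, the left side tends to
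\[
\E\big[|S-t|+t\sgn(S-t)\big]=\E[S\sgn(S-t)]=2m(t),
\]
and it is bounded in absolute value by $\E|S|+2|t|$. Integrating over $t\in(a,b)$ and using \eqref{eq:limit}, we get $2\int_a^bm(t)\,dt\le TP([a,b])$ for all $a<b$. This is \eqref{eq:kernel}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:3}]
By Lemma~\ref{lem:basic}, it suffices to prove \eqref{eq:stein}. The choice \eqref{eq:tuning} then corresponds to $\kappa=(3+2\sqrt2)s^2$.

\emph{Under S1.} Here $\bxi\cx s\bZ$, and we take $\bZ$ independent of $\bzeta$. Set
\[
\theta=\frac{v-s^2}{v+s^2},\qquad \bW=(1+\theta)\bxi+\theta\bzeta .
\]
This value of $\theta$ satisfies $(1+\theta)^2s^2+\theta^2v=v$. So $(1+\theta)s\bZ+\theta\bzeta$ has the law of $\bzeta$. Using S1 and then Jensen's inequality, both conditionally on $\bzeta$, we get
\[
\E\psi(\bW)\le\E\psi\big((1+\theta)s\bZ+\theta\bzeta\big)=\E\psi(\bzeta)\le\E\psi(\bX).
\]
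Now $\bW-\bX=\theta\bX-\bzeta$. By convexity of $\psi$ and Gaussian integration by parts,
\[
0\ge\E\psi(\bW)-\E\psi(\bX)\ge\E\langle\theta\bX-\bzeta,\nabla\psi(\bX)\rangle
=\theta\,\E\langle\bX,\nabla\psi(\bX)\rangle-v\,\E\Delta\psi(\bX).
\]
This is \eqref{eq:stein} with $\kappa=v/\theta$. The growth bounds of Lemma~\ref{lem:basic} justify all the steps.

\emph{For general sub-Gaussian noise.} The next lemma shows that $\bxi\cx s\bZ$ with $s^2=8\sigma^2$, so the previous argument applies.

\begin{lem}\label{lem:compare}
Every $\sigma$-sub-Gaussian $\bxi$ satisfies $\bxi\cx2\sqrt2\,\sigma\bZ$.
\end{lem}

\emph{Under S2.} Here we use a one-dimensional estimate.

\begin{lem}\label{lem:kernel}
Let $\xi$ be a real $\sigma$-sub-Gaussian variable, and let $\zeta\sim\mathcal N(0,v)$ be independent of $\xi$, with $v>\sigma^2$. Let $p$ be the density of $S=\xi+\zeta$. Then
\[
m_S(x)\le v\,\frac{v+\sigma^2}{v-\sigma^2}\,p(x)\qquad\text{for all }x\in\RR.
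\]
\end{lem}

Fix an entry of $\bX$, and condition on all the other entries of $\bxi$ and $\bzeta$. Apply \eqref{eq:ibp} with $h$ equal to the corresponding partial derivative of $\psi$, and then Lemma~\ref{lem:kernel}. Summing over the entries gives \eqref{eq:stein}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:4}]
Let $|\bA|=1$ and $S=\langle\bA,\bX\rangle$. For $t,D>0$, take the uniform prior on $\{(t-D)\bA,(t+D)\bA\}$. Then $\hF=\psi_1'(S)\bA$ and $n\cR_\tau\le(t-D)^2+2T\log2$. By \eqref{eq:two}, inequality \eqref{OI} implies
\begin{equation}\label{eq:excess}
2tD\,\E[1+\tanh U]\le D^2\,\E\sech^2U+2T\log2 .
\end{equation}

\begin{lem}\label{lem:hazard}
If a real variable $S$ satisfies \eqref{eq:excess} for all $t,D>0$, possibly with another constant in place of $2T\log2$, then $t\mapsto e^{t^2/T}\PP(S>t)$ is nonincreasing on $[0,\infty)$.
\end{lem}

To prove the lemma, divide \eqref{eq:excess} by $2D$, integrate over $t\in(a,b)\subset(0,\infty)$ and let $D\to\infty$. By \eqref{eq:limit}, we get $2\int_a^bt\,\PP(S>t)\,dt\le T\,\PP(a\le S\le b)$. So the law of $S$ dominates the measure $(2t/T)\PP(S>t)\,dt$ on $(0,\infty)$. This says that the Stieltjes differential of $e^{t^2/T}\PP(S>t)$ is nonpositive, as claimed.

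Part (b) follows, since $\frac12\PP(\langle\bA,\bxi\rangle>t)\le\PP(S>t)\le e^{-t^2/T}$.

For part (a), we may assume that $\sigma=1$. Take $S=\xi_{11}+\zeta_{11}$, and write $G(t)=\PP(\zeta_{11}>t)$ and $\kappa=T/2$. Lemma~\ref{lem:hazard} gives
\begin{equation}\label{eq:step}
\PP(S>t+1)\le e^{-t/\kappa}\,\PP(S>t),\qquad t\ge0 .
\end{equation}
Let $g\sim\mathcal N(0,1)$. For $y>0$, define $q$ by $\E[g\,|\,g>q]=y$, and let the entries of $\bxi$ be iid copies of $\E[g\,|\,\mathbf 1(g>q)]$. By Jensen's inequality, this noise satisfies S1 and S2. Each entry equals $y$ with probability $p_y=\PP(g>q)$ and is negative otherwise. Moreover, $\log p_y\sim-y^2/2$ as $y\to\infty$.

For this noise, $\PP(S>z+y+1)\ge p_yG(z+1)$ and $\PP(S>z+y)\le p_yG(z)+G(z+y)$. So \eqref{eq:step} yields
\begin{equation}\label{eq:rec}
G(z+1)\le e^{-(z+y)/\kappa}\Big(G(z)+\frac{G(z+y)}{p_y}\Big),\qquad z+y\ge0 .
\end{equation}
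We cannot have $t^{-2}\log G(t)\to-\infty$ as $t\to\infty$. Otherwise, fixing $z$ with $G(z+1)>0$ and letting $y\to\infty$ would contradict \eqref{eq:rec}. Hence $G>0$ everywhere, and
\[
\alpha:=\liminf_{k\to\infty}\frac1k\log\frac{G(k)}{G(k+1)}<\infty ,
\]
where $k$ runs over the integers. Applying \eqref{eq:step} with $\bxi=0$ shows that $\alpha\ge1/\kappa>0$.

Take any $\rho>0$ with $\rho(1-\alpha)<2\alpha$, and put $z=k$ and $y=\rho k$. By the definition of $\alpha$,
\[
\log\frac{G(k)}{G(k+\rho k)}\ge(\alpha-o(1))(2\rho+\rho^2)\frac{k^2}2,
\qquad\text{while}\qquad
\log\frac1{p_y}=(1+o(1))\rho^2\frac{k^2}2 .
\]
Since $\alpha(2\rho+\rho^2)>\rho^2$, we have $G(k+y)/p_y\le G(k)$ for large $k$. Then \eqref{eq:rec} gives $G(k+1)\le2e^{-(1+\rho)k/\kappa}G(k)$, so that $\kappa\ge(1+\rho)/\alpha$.

If $\alpha\ge1$, every $\rho>0$ is allowed, which is absurd. So $\alpha<1$. Letting $\rho\uparrow2\alpha/(1-\alpha)$, we obtain
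\[
\kappa\ge\frac{1+\alpha}{\alpha(1-\alpha)}\ge3+2\sqrt2 .
\]
For a Gaussian perturbation $\alpha=1/v$, and the first inequality reads $\kappa\ge v(v+1)/(v-1)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:1}]
We use noise and priors whose columns are multiples of $\mathbf 1_K$. This reduces the problem to $K=1$, with $(B,L)$ replaced by $(\sqrt KB,\sqrt KL)$. So assume that $K=1$.

(a) Repeat the derivation of \eqref{eq:product} with $t=0$ and $D=L/2$. Since $-2\E\psi_1(S)<D^2$, only values $c<D$ are needed, and these priors satisfy C$(B,L)$. With $h=BL/(2T)$, we obtain $2T\cosh^2h\,\log\cosh h\le L^2/4$. By concavity of $\tanh$, we have $\log\cosh h\ge(h/2)\tanh h$. Therefore $\sinh(BL/T)\le L/B$.

Next, take $\bA=n^{-1/2}(1,\ldots,1)$. For fixed $t$ and $D$, the uniform prior on $\{(t\pm D)\bA\}$ satisfies C$(B,L)$ when $n$ is large. So \eqref{eq:excess} holds for $S=n^{-1/2}\sum_i\xi_i$. As $\tanh$ and $\sech$ are bounded and continuous, it also holds for the limit in law, which is $\mathcal N(0,B^2)$. Lemma~\ref{lem:hazard} then forces $T\ge2B^2$.

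Finally, put $x=L/2B$. Then
\[
\frac{T_0}{T_1}=\frac{\min\{x,\arsinh2x\}}{\arsinh x}\le\min\Big\{\frac{x}{\arsinh x},\,1+\frac{\log2}{\arsinh x}\Big\}.
\]
Use the first term for $x\le2$ and the second for $x\ge2$. Since $\arsinh2>1.44$, the claims on $T_0/T_1$ follow.

(b) By scaling, assume that $B=1$. Let $\xi_i$ be the increments of a simple random walk stopped when it leaves $(-\delta\sqrt n,\delta\sqrt n)$. By Donsker's theorem, $n^{-1/2}\sum_i\xi_i$ converges in law to $S=W_{\nu\wedge1}$. Here $W$ is a Brownian motion and $\nu$ is its exit time from $(-\delta,\delta)$. If \eqref{OI} never failed, the argument above would give
\[
\PP(S>\delta/2)\le e^{-\delta^2/4T}\,\PP(S>0)=\tfrac12e^{-\delta^2/4T}.
\]
But $\PP(S>\delta/2)\ge\frac12\PP(\nu\le1)\ge\frac12(1-\E\nu^2)=\frac12-O(\delta^4)$. This is a contradiction for small $\delta$.
\end{proof}

\appendix

\section{Proofs of the technical lemmas}\label{app:A}

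We will twice use the following standard consequence of the Donsker--Varadhan formula. If a random vector with law $P$ is $1$-sub-Gaussian, then any $Q$ with $\KL(Q\,\|\,P)<\infty$ has a mean $\mu_Q$ satisfying
\begin{equation}\label{eq:DV}
|\mu_Q|^2\le2\KL(Q\,\|\,P).
\end{equation}
Indeed, $\langle a,\mu_Q\rangle\le\KL(Q\,\|\,P)+|a|^2/2$ for every $a$, and we may take $a=\mu_Q$.

\begin{proof}[\bf Proof of Lemma~\ref{lem:block}]
Fix $x,x'$ with $|x-x'|\le R$, and write $u=\langle x-x',g-g'\rangle$, so that $|u|\le Rl$. Let $\omega(dg,dg')$ be the measure whose density with respect to $\mu\otimes\mu$ is the geometric mean of the densities of $\mu^x\otimes\mu^x$ and $\mu^{x'}\otimes\mu^{x'}$. It is symmetric in $(g,g')$, and $\mu^x\otimes\mu^{x'}=e^{u/2T}\omega$. Hence
\[
\langle x-x',e(x)-e(x')\rangle=\int ue^{u/2T}d\omega=\int u\sinh\Big(\frac u{2T}\Big)d\omega\le C\,|x-x'|^2\int|g-g'|^2d\omega,
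\]
where $C=\sinh(Rl/2T)/(Rl)$. By the arithmetic--geometric mean inequality, the last integral is at most $w(x)+w(x')$. Let $\eta'$ be an independent copy of $\eta$. Since $\eta$ is centered,
\begin{align*}
\E\langle\eta,e(\eta)\rangle&=\tfrac12\E\langle\eta-\eta',e(\eta)-e(\eta')\rangle
\le C\,\E\big[|\eta-\eta'|^2w(\eta)\big]\\
&=C\,\E\big[(|\eta|^2+\E|\eta|^2)\,w(\eta)\big]\le C\,\Gamma\,\E w(\eta).\qedhere
\end{align*}
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:compare}]
Assume that $\sigma=1$. By monotone convergence, it suffices to treat $\varphi(\bx)=\max_{j\le N}\{\langle\bx,f_j\rangle+c_j\}$ with distinct $f_j$. Let $J$ be the first index attaining the maximum at $\bxi$, and put $f=f_J$. Then $\E\varphi(\bxi)=\E\langle\bxi,f\rangle+\E c_J$.

Let $(W_t)$ be a standard Brownian motion in $\RR^{K\times n}$, independent of $\bxi$. Let $(\mathcal G_t)$ be the filtration of the process $tf+W_t$. Define
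\[
f_{(t)}=\E[f\,|\,\mathcal G_t],\quad \bxi_{(t)}=\E[\bxi\,|\,\mathcal G_t],\quad
M(t)=\E|f-f_{(t)}|^2,\quad a(t)=\E|\bxi_{(t)}|^2 .
\]
By Bayes' formula, both martingales are bounded and continuous. The function $M$ is nonincreasing and tends to zero, while $a$ is nondecreasing with $a(0)=0$. Put $I=\int_0^\infty M(u^2)\,du$. We will prove that
\begin{equation}\label{eq:sandwich}
\E\langle\bxi,f\rangle\le\sqrt2\,I\le\E\varphi(2\sqrt2\,\bZ)-\E c_J ,
\end{equation}
which implies the lemma.

\emph{First inequality.} By the identity of \citet{Dun70}, the mutual information between $f$ and $\mathcal G_t$ equals $\frac12\int_0^tM(r)\,dr$. This is also the mutual information between $\bxi$ and $\mathcal G_t$. Applying \eqref{eq:DV} to the conditional law of $\bxi$ given $\mathcal G_t$, we get $a(t)\le\int_0^tM(r)\,dr$. Therefore, by Tonelli's theorem,
\[
\int_0^\infty\frac{da(t)}{\sqrt t}=\frac12\int_0^\infty\frac{a(t)}{t^{3/2}}\,dt\le\int_0^\infty\frac{M(r)}{\sqrt r}\,dr=2I,
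\qquad \int_0^\infty\sqrt t\,(-dM(t))=I .
\]
Fix $q>1$ and let $t_k=q^k$ for $k\in\mathbb Z$. The quantity $\E\langle\bxi_{(t)},f_{(t)}\rangle=\E\langle\bxi,f_{(t)}\rangle$ goes from $0$ to $\E\langle\bxi,f\rangle$ as $t$ goes from $0$ to $\infty$. By orthogonality of martingale increments and the inequality $\langle x,y\rangle\le|x|^2/(2\gamma)+\gamma|y|^2/2$, used with $\gamma=\sqrt{2t_k}$,
\begin{align*}
\E\langle\bxi,f\rangle&=\sum_k\E\langle\bxi_{(t_k)}-\bxi_{(t_{k-1})},f_{(t_k)}-f_{(t_{k-1})}\rangle\\
&\le\sum_k\Big\{\frac{a(t_k)-a(t_{k-1})}{2\sqrt{2t_k}}+\frac{\sqrt{2t_k}}2\big(M(t_{k-1})-M(t_k)\big)\Big\}
\le\frac{2I}{2\sqrt2}+\frac{\sqrt{2q}}2\,I .
\end{align*}
Letting $q\downarrow1$ gives the first inequality in \eqref{eq:sandwich}.

\emph{Second inequality.} Take $\bZ$ independent of $\bxi$. For $u\ge0$, let
\[
H(u)=\max_j\big\{2\sqrt2\,\langle\bZ,f_j\rangle+c_j-\sqrt2\,u\,|f_j-f|^2\big\},
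\]
and let $\tilde f_u$ be the first maximizing $f_j$. Expanding the square shows that $\tilde f_u$ is a function of $\bZ+uf$. For $u>0$, the pair $(f,\bZ+uf)$ has the law of $(f,(u^2f+W_{u^2})/u)$. Hence $\E|\tilde f_u-f|^2\ge M(u^2)$.

The function $H$ is piecewise affine, with $H'(u)=-\sqrt2\,|\tilde f_u-f|^2$ almost everywhere. Moreover, $H(0)=\varphi(2\sqrt2\,\bZ)$, and $H(u)=2\sqrt2\langle\bZ,f\rangle+c_J$ for large $u$. Since $\E\langle\bZ,f\rangle=0$, we conclude that
\[
\E\varphi(2\sqrt2\,\bZ)-\E c_J=\sqrt2\int_0^\infty\E|\tilde f_u-f|^2\,du\ge\sqrt2\,I .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:kernel}]
Assume that $\sigma=1$, so that $\E\xi=0$ and $\E\xi^2\le1$. Since $m_{-S}(x)=m_S(-x)$, we may also assume that $x\ge0$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
p(y)\ge(2\pi v)^{-1/2}e^{-(y^2+1)/2v},\qquad y\in\RR .
\end{equation}

\emph{Case $x^2\le v+1$.} Gaussian integration by parts gives $m_S(x)=vp(x)+\E[\xi\mathbf 1(S>x)]$. The function $z\mapsto\PP(\zeta>x-z)$ is $(2\pi v)^{-1/2}$-Lipschitz and $\xi$ is centered. So the last expectation is at most $(2\pi v)^{-1/2}\E\xi^2$. By \eqref{eq:jensen},
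\[
\frac{m_S(x)}{p(x)}\le v+e^{1/2+1/v}\le v+\frac{2}{1-1/v}=v\,\frac{v+1}{v-1}.
\]

\emph{Case $x^2>v+1$.} Put $\Psi(y)=\log\E e^{(y\xi-\xi^2/2)/v}$ and $g(y)=y^2/(2v+2)-v\Psi(y)$. Then
\[
p(y)=(2\pi v)^{-1/2}\exp\Big\{-\frac{y^2}{2(v+1)}-\frac{g(y)}v\Big\}.
\]
Let $P$ be the law of $\xi$, let $Q$ be its conditional law given $S=y$, and let $\mu=v\Psi'(y)$ be the mean of $Q$. By \eqref{eq:DV},
\[
\frac{\mu^2}2\le\KL(Q\,\|\,P)=\frac1v\int\Big(yz-\frac{z^2}2\Big)Q(dz)-\Psi(y)\le\frac{y\mu-\mu^2/2}{v}-\Psi(y).
\]
Since $g'(y)=y/(v+1)-\mu$, this can be rewritten as $g\ge\frac{v+1}2(g')^2$. Hence $r=\sqrt{2(v+1)g}$ is $1$-Lipschitz, and so $r(x+u)^2\ge r(x)^2-2r(x)u$ for $u\ge0$. Also, \eqref{eq:jensen} gives $r(x)^2\le x^2+v+1$.

Set $w=x/\sqrt{v+1}>1$, $\rho=\sqrt{1+w^2}$ and $z=w-\rho/v$. The two bounds on $r$ yield
\[
p\big(x+t\sqrt{v+1}\big)\le p(x)\,e^{-zt-t^2/2},\qquad t\ge0 .
\]
Let $\Lambda(z)=\int_0^\infty e^{-zt-t^2/2}dt$ be the Mills ratio. Since $\int_0^\infty(z+t)e^{-zt-t^2/2}dt=1$, we obtain
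\[
\frac{m_S(x)}{p(x)}\le(v+1)\int_0^\infty(w+t)e^{-zt-t^2/2}dt=(v+1)\Big(1+\frac{\rho\Lambda(z)}v\Big).
\]
It remains to show that $\rho\Lambda(z)\le v/(v-1)$, which is equivalent to $1/\Lambda(z)-z\ge\rho-w$.

The quantity $1/\Lambda(z)-z$ is the mean of the density proportional to $e^{-zt-t^2/2}$ on $(0,\infty)$, so it decreases in $z$. As $z\le w$, it suffices to check that $\Lambda(w)\le1/\rho$ for $w\ge1$. Let $\phi$ be the standard Gaussian density. The function $\phi(w)/\rho-\int_w^\infty\phi$ vanishes at infinity, and its derivative is $\phi(w)\{\rho^3-w(2+w^2)\}/\rho^3$. This is negative for $w\ge1$, because $\rho^6-w^2(2+w^2)^2=1-w^2-w^4$. The function is therefore positive on $[1,\infty)$, which is the required bound.
\end{proof}

\section{A factor of two in the constants of \citet{Dal18}}\label{app:B}

In the June 2018 version of that paper, the proof of Theorem 3 computes the Jacobian of the EWA as the posterior covariance divided by $2n\tau$. The correct divisor is $n\tau$. The temperatures stated in its Theorems 3--5 should therefore be doubled, after which they agree with \citet{DT08}. In particular, the threshold for the uniform perturbation becomes $4B^2/n$, the value quoted above. Our Theorem~\ref{th:2}, applied to the uniform law on $[-2B,2B]$, shows that this value cannot be lowered. Theorems 1 and 2 of that paper are not affected.

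\end{document}
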